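\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\let\ge\geqslant
\let\le\leqslant
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\NN{\mathcal N}
\def\D{\Delta}
\def\Lam{\Lambda}
\def\e{\varepsilon}
\def\sm{\smallsetminus}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Real planes on intersections of quadrics]
{How many planes on an intersection of quadrics can be real?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a generic real complete intersection of at least three quadrics, of such a dimension that it contains a finite non-zero number of complex $r$-planes. We prove, for every $r$ and every number of quadrics, that all these planes can be real, and we give explicit equations. We then show that the number of real planes changes by exactly two across each wall of the discriminant. Consequently, this number takes every even value from zero to the complex count. The first cases are the $512$ lines on the Calabi--Yau intersection of four quadrics in $P^7$ and the $1024$ planes on the intersection of three quadrics in $P^8$.
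\end{abstract}

\maketitle

\section{Introduction}

\subsection{The subject}
Let $X\subset P^{n-1}$ be a generic real complete intersection of $c\ge2$ quadrics, and let $k=r+1\ge2$. The $r$-planes of $P^{n-1}$ form a Grassmannian of dimension $k(n-k)$, on which each quadric imposes $k(k+1)/2$ conditions. So, $X$ contains a finite non-zero number of $r$-planes when
\begin{equation}\label{balance}
2(n-k)=c(k+1),
\end{equation}
see \cite{DM}. The number $\NN_\C$ of complex $r$-planes is determined by $k$ and $c$. For instance, there are $512$ lines on four quadrics in $P^7$, $1024$ planes on three quadrics in $P^8$, $20480$ lines on six quadrics in $P^{10}$, and $32768$ planes on four quadrics in $P^{10}$. The number $\NN_\R$ of real $r$-planes varies with $X$.

{\it Which values does $\NN_\R$ take? In particular, can it reach $\NN_\C$?}

This is an instance of W.~Fulton's question on the reality of solutions of enumerative problems \cite{Fu}; see \cite{So} for a survey. For linear subspaces on complete intersections, the general results concern lower bounds. These come from signed counts \cite{FK1,FK2,OT}, and say nothing once one of the degrees is even. The full list of values is known for lines on cubic surfaces ($3,7,15,27$) and for intersections of two quadrics (see \cite{Kr} and Subsection \ref{two}). Very recently T.~Brazelton \cite{Br} found it for lines on quintic threefolds, where it consists of all odd numbers from $15$ to $2875$. His extremal examples were obtained by a computer search and certified numerically. We know of no other published case. In particular, for $r\ge2$ we know of none beyond two quadrics.

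In this paper we answer the question for all the remaining intersections of quadrics.

\begin{theorem}\label{main}
Let $c\ge3$ and $k\ge2$ satisfy \eqref{balance}. The values of $\NN_\R$ on generic real complete intersections of $c$ quadrics in $P^{n-1}$ are exactly
$$0,\ 2,\ 4,\ \dots,\ \NN_\C .$$
\end{theorem}

The maximum is reached on explicit equations. View $\C^n$ as the space $V$ of polynomials of degree $<n$ in one variable. For $t,\e\in\R$, define a quadratic form on $V$ by
\begin{equation}\label{form}
Q_{t,\e}(f)=\sum_{j=0}^{2k-1}(-1)^j\e^{2j}f^{(j)}(t)^2 .
\end{equation}

\begin{theorem}\label{explicit}
Let $c\ge2$ and $k\ge2$ satisfy \eqref{balance}, and let $t_1,\dots,t_c$ be distinct real numbers. For all sufficiently small $\e>0$, the intersection of the quadrics $Q_{t_1,\e}=\dots=Q_{t_c,\e}=0$ contains $\NN_\C$ distinct simple real $r$-planes. Hence $\NN_\R=\NN_\C$ for every generic real intersection with sufficiently close equations.
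\end{theorem}

As $\e\to0$, the quadric \eqref{form} degenerates to a flag. Such degenerations were used by F.~Ronga, A.~Tognoli and T.~Vust \cite{RTV} for the $3264$ conics, and F.~Sottile and T.~Theobald \cite{ST} reduced tangency of planes to quadrics to Schubert calculus in a related way. In those problems each condition is a divisor, and it splits into two sheets. Our conditions have codimension $k(k+1)/2$. We show that, in a suitable chart, each of them is the equation of the compact orthogonal group $O(k)$, and for this reason splits into $2^k$ real sheets along a Schubert cell. The theorem of E.~Mukhin, V.~Tarasov and A.~Varchenko \cite{MTV} then supplies the real intersection points.

The intermediate values are obtained by wall-crossing, as in \cite{Br}. One needs to know that a general point of the discriminant carries exactly one multiple plane, and that this plane is double. For lines on hypersurfaces of degree at least five this goes back to J.~Harris \cite{Ha}. For finitely many further problems, points with this property were certified numerically by T.~Yahl \cite{Ya}. We prove it for all $c\ge3$ and all $k$. The critical locus is shown to be irreducible by looking at the linear syzygies which form the kernel of the Jacobi matrix, as S.~Finashin and V.~Kharlamov do for lines on hypersurfaces in \cite{FK3}. The multiple plane is then recovered from the tangent hyperplane to the wall, by an argument modelled on projective biduality \cite{GKZ}.

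Our construction is specific to quadrics. It does not decide whether all planes can be real when there are equations of higher degree.

\subsection{Structure of the paper}
In Section \ref{sheets} we describe the planes of the quadric \eqref{form} near a Schubert cell, and in Section \ref{total} we deduce Theorem \ref{explicit}. Section \ref{walls} treats the discriminant and ends with the proof of Theorem \ref{main}. In Section \ref{remarks} we compare with the case of two quadrics, and extend total reality to planes on which the quadrics have arbitrary prescribed coranks.

\subsection{Conventions}
Varieties and vector spaces are complex, and the subscript $\R$ denotes the real locus. We put $m=n-k$ and denote by $G$ the Grassmannian of $k$-dimensional subspaces $\Lam\subset V$, which we call {\it planes}. By \eqref{balance}, $m\ge k+1$.

Let $W=(\Sym^2V^*)^c$, and let $\tau$ be the tautological bundle on $G$. Each $Q=(Q_1,\dots,Q_c)\in W$ defines a section of $(\Sym^2\tau^*)^{\oplus c}$, whose zeros are the planes lying on all the quadrics $Q_i=0$. Such a plane is {\it simple} if it is a non-degenerate zero, and {\it multiple} otherwise. We call $Q$ {\it generic} if it defines a non-singular complete intersection and has no multiple planes. By Bertini's theorem, generic $Q$ form a non-empty Zariski open subset of $W$. Its real points are dense in $W_\R$.

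\section{\`A l'ombre des cellules de Schubert}\label{sheets}

\subsection{Osculating cells}
For $t\in\R$, let $\Omega(t)\subset G$ be the set of planes having a basis of polynomials whose orders of vanishing at $t$ are
$$1,\ 3,\ \dots,\ 2k-1 .$$
This is a Schubert cell for the {\it osculating flag} at $t$, that is, for the filtration of $V$ by order of vanishing. Its partition is the staircase $\delta_k=(k,k-1,\dots,1)$, so its codimension is $k(k+1)/2$. Let $\sigma_{\delta_k}$ be the class of its closure, and put
$$K=\int_G\sigma_{\delta_k}^{\,c}.$$
The next formula is classical (cf. \cite{DM,HT}).

\begin{lemma}\label{count}
$\NN_\C=2^{ck}K$.
\end{lemma}

\begin{proof}
In terms of the Chern roots $x_1,\dots,x_k$ of $\tau^*$, the top Chern class of $\Sym^2\tau^*$ is
$$\prod_{i\le j}(x_i+x_j)=2^k\,x_1\cdots x_k\prod_{i<j}\frac{x_i^2-x_j^2}{x_i-x_j}.$$
By the bialternant formula, this is $2^k$ times the Schur polynomial of $\delta_k$, and so equals $2^k\sigma_{\delta_k}$. The number $\NN_\C$ is the degree of its $c$-th power.
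\end{proof}

We use the following result of \cite{MTV}.

\begin{theorem}[Mukhin--Tarasov--Varchenko]\label{mtv}
Consider Schubert varieties in $G$ defined by the osculating flags at distinct real points. If their codimensions add up to $km$, then they intersect transversally, and all their intersection points are real.
\end{theorem}

Note that these points lie in the open cells. Indeed, the Wronskian of a plane is a non-zero polynomial of degree at most $km$. Its order at $t$ is the codimension of the osculating cell at $t$ that contains the plane.

\subsection{An orthogonal matrix}\label{chart}
Fix $t\in\R$ and write $y_j(f)=f^{(j)}(t)$ for $0\le j<n$. These forms are real coordinates on $V$. Let $U(t)\subset G$ be the affine chart of planes on which $y_1,y_3,\dots,y_{2k-1}$ are independent. Each $\Lam\in U(t)$ has a unique basis $v_1,\dots,v_k$ with $y_{2i-1}(v_j)=\delta_{ij}$. The coordinates of the chart are
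$$u_{ij}=y_{2i-2}(v_j)\quad(1\le i,j\le k)\qquad\text{and}\qquad y_l(v_j)\quad(2k\le l<n,\ 1\le j\le k).$$
We collect the $u_{ij}$ with $i\le j$ into a vector $u^+$, and all the other coordinates into a vector $z$. The condition $u^+=0$ says that $v_j$ has order $2j-1$ at $t$ for each $j$. Thus
$$\Omega(t)=\{u^+=0\}\subset U(t).$$

\begin{lemma}\label{orthogonal}
Let $\e\ne0$. The form $Q_{t,\e}$ vanishes on $\Lam\in U(t)$ if and only if the $k\times k$ matrix $g$ with entries
$$g_{ij}=\e^{2(i-j)-1}u_{ij}$$
satisfies $g^Tg=1$. At such planes the $k(k+1)/2$ equations $Q_{t,\e}|_\Lam=0$ have independent differentials.
\end{lemma}

\begin{proof}
The bilinear form of $Q_{t,\e}$ takes on $(v_j,v_l)$ the value
$$\sum_{i=1}^k\e^{4i-4}u_{ij}u_{il}-\e^{4j-2}\delta_{jl}=\e^{2j+2l-2}\,(g^Tg-1)_{jl}.$$
The map $g\mapsto g^Tg$ to symmetric matrices is a submersion at every invertible $g$.
\end{proof}

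\subsection{Splitting into sheets}
Let $E$ be the set of the $2^k$ diagonal matrices with diagonal entries $\pm1$.

\begin{proposition}\label{split}
Let $(u^+,z)=(0,z_0)$ be a real point of $\Omega(t)$. There are real analytic maps $h^e(z,\e)$, $e\in E$, defined near $(z_0,0)$, such that:
\begin{enumerate}
\item $h^e(z,0)=0$;
\item for small $\e>0$, the graph $u^+=h^e(z,\e)$ is an open piece of the manifold of real planes in $U(t)$ on which $Q_{t,\e}$ vanishes;
\item for small $\e>0$, these $2^k$ graphs are pairwise disjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
The tangent space to $O(k)$ at $e\in E$ consists of the matrices $eA$ with $A$ skew-symmetric. It projects isomorphically onto the space of strictly lower triangular matrices. Hence, near $e$, the group $O(k)$ is a graph
$$g_{ij}=\gamma^e_{ij}\bigl((g_{ab})_{a>b}\bigr),\qquad i\le j,$$
where the $\gamma^e_{ij}$ are real analytic and $\gamma^e_{ij}(0)=e_{ij}$. Put
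$$h^e_{ij}(z,\e)=\e^{2(j-i)+1}\,\gamma^e_{ij}\Bigl(\bigl(\e^{2(a-b)-1}u_{ab}\bigr)_{a>b}\Bigr),\qquad i\le j .$$
The $u_{ab}$ with $a>b$ are among the coordinates $z$, and all the exponents of $\e$ are positive. So $h^e$ is analytic near $(z_0,0)$ and satisfies (1). On its graph the matrix $g$ is orthogonal, and (2) follows from Lemma \ref{orthogonal} by comparing dimensions. Finally, $h^e_{jj}=\e\,(e_{jj}+O(\e))$. Thus $e$ is determined by the signs of the coordinates $u_{jj}$, which gives (3).
\end{proof}

\section{Proof of $\max\NN_\R=\NN_\C$}\label{total}

\subsection{Intersecting the sheets}

\begin{proof}[Proof of Theorem \ref{explicit}]
By \eqref{balance} and Theorem \ref{mtv}, the cells $\Omega(t_1),\dots,\Omega(t_c)$ meet transversally in $K$ real points. Let $\Lam_0$ be one of them, and let $(u_i^+,z_i)$ be the coordinates of the chart $U(t_i)$. Apply Proposition \ref{split} at $\Lam_0$ in each chart. For $(e_1,\dots,e_c)\in E^c$, consider the system
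$$u_i^+(\Lam)=h_i^{e_i}\bigl(z_i(\Lam),\e\bigr),\qquad i=1,\dots,c,$$
of $km$ real equations on $\Lam\in G_\R$ near $\Lam_0$.

At $\e=0$ these are the equations of the cells. So $\Lam_0$ is a solution, and the Jacobi matrix at $\Lam_0$ is invertible. By the implicit function theorem, for small $\e>0$ there is a real solution near $\Lam_0$, at which the $c$ graphs are still transversal. By Proposition \ref{split}(2) and Lemma \ref{orthogonal}, it is a simple plane of $(Q_{t_1,\e},\dots,Q_{t_c,\e})$.

Different points $\Lam_0$ give different planes when $\e$ is small. For a fixed $\Lam_0$, different elements of $E^c$ give different planes by Proposition \ref{split}(3). We obtain $2^{ck}K$ simple real planes, and this number is $\NN_\C$ by Lemma \ref{count}. Simple real planes persist under small real perturbations of the equations, which proves the last assertion.
\end{proof}

\section{The discriminant and its walls}\label{walls}

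Throughout this section $c\ge3$.

\subsection{Background}
The incidence variety
$$I=\{(Q,\Lam)\in W\times G\ |\ Q_1|_\Lam=\dots=Q_c|_\Lam=0\}$$
is a vector bundle over $G$, and $\dim I=\dim W$. The projection $\pi:I\to W$ is proper. Its critical locus $R$ consists of the pairs in which $\Lam$ is multiple. We call $\D=\pi(R)$ the {\it discriminant}. Over $W\sm\D$ the map $\pi$ is a covering, so $\NN_\R$ is locally constant on $W_\R\sm\D$.

Fix $\Lam$ and a basis of $V$ whose first $k$ vectors span $\Lam$. If $(Q,\Lam)\in I$, the matrix of $Q_i$ is
$$\begin{pmatrix}0&B_i\\ B_i^T&C_i\end{pmatrix},$$
where $B_i$ is an arbitrary $k\times m$ matrix and $C_i$ is an arbitrary symmetric $m\times m$ matrix. The planes near $\Lam$ are the graphs of $m\times k$ matrices $\varphi$, and the equations of the planes of $Q$ read
\begin{equation}\label{local}
B_i\varphi+\varphi^TB_i^T+\varphi^TC_i\varphi=0,\qquad i=1,\dots,c .
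\end{equation}
Their linear part
$$J_B(\varphi)=\bigl(B_i\varphi+\varphi^TB_i^T\bigr)_{i=1,\dots,c}$$
is a map between spaces of the same dimension $km$. Denote by $\mathcal B$ the vector space of tuples $B=(B_1,\dots,B_c)$, and put
$$D=\{B\in\mathcal B\ |\ \det J_B=0\}.$$
Then $(Q,\Lam)\in R$ if and only if $B\in D$.

A linear functional on the target of $J_B$ is a tuple $\psi=(\psi_1,\dots,\psi_c)\in(\Sym^2\Lam)^c$. We write the $\psi_i$ as symmetric $k\times k$ matrices, acting by the trace pairing. Since $\langle\psi,J_B(\varphi)\rangle=2\tr(\sum_i\psi_iB_i\varphi)$, the functional $\psi$ annihilates the image of $J_B$ if and only if
\begin{equation}\label{coker}
\psi_1B_1+\dots+\psi_cB_c=0 .
\end{equation}
The {\it support} of $\psi$ is the smallest subspace $S\subset\Lam$ with $\psi\in(\Sym^2S)^c$. Equivalently, it is the sum of the images of the matrices $\psi_i$.

\subsection{Kernel and cokernel}

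\begin{proposition}\label{irreducible}
The variety $D$ is an irreducible hypersurface in $\mathcal B$. For $B$ in a dense Zariski open subset of $D$:
\begin{enumerate}
\item the kernel of $J_B$ is spanned by one matrix $\varphi$, which has rank $k$;
\item the functional $\psi\ne0$ annihilating the image of $J_B$ has support $\Lam$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $1\le s\le k$, let $Y_s$ be the variety of pairs $(B,[\varphi])$ such that $\varphi$ has rank $s$ and $J_B(\varphi)=0$. The classes $[\varphi]$ of rank $s$ form an irreducible variety of dimension $s(m+k-s)-1$.

Fix such a $\varphi$. As $B_i$ varies, $B_i\varphi$ runs through all the $k\times k$ matrices that annihilate $\ker\varphi$. So $B_i\varphi+\varphi^TB_i^T$ runs through all the symmetric forms whose restriction to $\ker\varphi$ is zero. These make up a space of dimension $s(2k-s+1)/2$. Hence $Y_s$ is a vector bundle over the variety of classes $[\varphi]$. In particular it is irreducible, and, as $m=c(k+1)/2$,
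\begin{equation}\label{defect}
\begin{aligned}
\dim\mathcal B-\dim Y_s&=\frac{cs(2k-s+1)}2-s(m+k-s)+1\\
&=1+\frac{(c-2)\,s\,(k-s)}2 .
\end{aligned}
\end{equation}
This equals $1$ for $s=k$ and is greater than $1$ for $s<k$.

The variety $D$ is the union of the images of the $Y_s$. So $D\ne\mathcal B$, and, being the zero set of a non-constant polynomial, $D$ has pure codimension one. The images of the $Y_s$ with $s<k$ are too small to be dense in a component of $D$. Therefore the image of $Y_k$ is dense in $D$, and $D$ is irreducible. Since $\dim Y_k=\dim D$, a general $B\in D$ has only finitely many kernel directions, all of rank $k$. This proves (1).

Now let $Y_s'$ be the variety of pairs $(B,[\psi])$ that satisfy \eqref{coker} and in which the support $S$ of $\psi$ has dimension $s$. Choosing first $S$ and then $\psi$, we see that the classes $[\psi]$ form a variety of dimension $s(k-s)+cs(s+1)/2-1$. For fixed $\psi$, the left hand side of \eqref{coker} runs through all the $k\times m$ matrices with columns in $S$. So \eqref{coker} imposes $sm$ independent conditions on $B$, and
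$$\dim\mathcal B-\dim Y_s'=sm-s(k-s)-\frac{cs(s+1)}2+1=1+\frac{(c-2)\,s\,(k-s)}2 .$$
For $s<k$ the image of $Y_s'$ is thus not dense in $D$, which proves (2).
\end{proof}

Let $R_0\subset R$ be the Zariski open subset on which (1) and (2) hold and, in addition,
$$\kappa=\sum_{i=1}^c\tr\bigl(\psi_i\,\varphi^TC_i\varphi\bigr)\ne0 .$$
The last condition says that the scheme defined by \eqref{local} has length two at $\Lam$ (see the proof of Lemma \ref{fold}). So it does not depend on the basis.

\begin{lemma}\label{dense}
The variety $R$ is an irreducible hypersurface in $I$, and $R_0$ is dense in $R$.
\end{lemma}

\begin{proof}
The projection $R\to G$ is a locally trivial fibration. Its fiber is the product of $D$ with the vector space of tuples $(C_i)$, which gives the first claim. Let $B$ satisfy (1) and (2). As $\varphi$ has rank $k$, the matrices $\varphi^TC_i\varphi$ can be made arbitrary symmetric matrices by a choice of the $C_i$. So $\kappa$ is a non-zero linear function of $(C_i)$, and $R_0\ne\varnothing$.
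\end{proof}

\subsection{Wall-crossing}

\begin{lemma}\label{fold}
Let $(Q^0,\Lam)\in R_0$. There is a holomorphic function $\rho$ near $Q^0\in W$, with $\rho(Q^0)=0$, such that the planes of $Q$ near $\Lam$ are parametrized by the solutions $\zeta$ of
$$\zeta^2=\rho(Q).$$
The differential of $\rho$ at $Q^0$ is a non-zero multiple of
$$\psi\in(\Sym^2\Lam)^c\subset(\Sym^2V)^c=W^* .$$
If $Q^0$ and $\Lam$ are real, then $\rho$ and the parametrization can be chosen real.
\end{lemma}

\begin{proof}
For $Q$ near $Q^0$ and a small $m\times k$ matrix $\xi$, let $F(Q,\xi)$ be the tuple of restrictions of the $Q_i$ to the graph of $\xi$. Write $\xi=x\varphi+w$, where $\varphi$ spans $\ker J_B$ and $w$ lies in a fixed complement. Split the system $F=0$ into its projection to the image of $J_B$ and the scalar equation $\langle\psi,F\rangle=0$.

By the implicit function theorem, the first part determines $w=w(Q,x)$, and $w(Q^0,x)=O(x^2)$. What remains is one equation
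$$f(Q,x)=\bigl\langle\psi,F\bigl(Q,x\varphi+w(Q,x)\bigr)\bigr\rangle=0 .$$
Since $\psi$ annihilates the image of $J_B$, formula \eqref{local} gives
$$f(Q^0,x)=\kappa x^2+O(x^3).$$
For the same reason, the derivative of $f$ at $(Q^0,0)$ in a direction $Q'\in W$ is $\sum_i\tr(\psi_i\,Q_i'|_\Lam)$.

As $\kappa\ne0$, the Morse lemma with parameters provides a coordinate $\zeta=\zeta(Q,x)$ in which $f=\kappa\,(\zeta^2-\rho(Q))$. Differentiating at $(Q^0,0)$, where $\zeta=0$, we get $d\rho=-\psi/\kappa$. For real data, every step can be carried out over $\R$.
\end{proof}

By Lemmas \ref{dense} and \ref{fold}, $\D$ is an irreducible hypersurface in $W$. The set
$$\D_1=\Sing\D\,\cup\,\pi(R\sm R_0)$$
is Zariski closed, is defined over $\R$, and has codimension at least two in $W$. By {\it walls} we mean the connected components of the smooth real hypersurface $\D_\R\sm\D_1$.

\begin{proposition}\label{crossing}
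Each $Q^0\in\D\sm\D_1$ has exactly one multiple plane. The values of $\NN_\R$ on the two sides of a wall differ by exactly $2$.
\end{proposition}

\begin{proof}
Let $\Lam$ be a multiple plane of $Q^0$. Then $(Q^0,\Lam)\in R_0$, and Lemma \ref{fold} gives a smooth hypersurface germ $\{\rho=0\}$ contained in $\D$. Since $\D$ is smooth at $Q^0$, it coincides there with this germ. So the tangent hyperplane to $\D$ at $Q^0$ determines $\psi\in(\Sym^2V)^c$ up to a scalar. In its turn, $\psi$ determines $\Lam$, which is its support. Hence $\Lam$ is unique.

Suppose that $Q^0$ is real. By uniqueness, $\Lam$ is real. By Lemma \ref{fold}, it splits into two real planes on the side $\rho>0$ and into two imaginary ones on the side $\rho<0$. The other planes of $Q^0$ are simple, so each of them stays real or stays imaginary under a small real variation of $Q^0$. As $\pi$ is proper, this accounts for all the planes of a nearby $Q$.
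\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{count}, $\NN_\C$ is even. Imaginary planes come in conjugate pairs, so $\NN_\R$ is even too.

A generic real $Q$ with $Q_1$ positive definite has $\NN_\R=0$. Theorem \ref{explicit} provides a generic real $Q$ with $\NN_\R=\NN_\C$. The real locus of $\D_1$ has codimension at least two in $W_\R$. So these two points can be joined by a path in $W_\R$ that avoids $\D_1$ and crosses the walls transversally, at finitely many points. By Proposition \ref{crossing}, $\NN_\R$ changes along this path by steps of $\pm2$. Therefore each even value between $0$ and $\NN_\C$ is taken on a non-empty open subset of $W_\R\sm\D$, and such a subset contains generic points.
\end{proof}

\section{Two quadrics and other coranks}\label{remarks}

\subsection{The case of two quadrics}\label{two}
Theorem \ref{explicit} holds for $c=2$, but Theorem \ref{main} does not. The right hand side of \eqref{defect} is then equal to $1$ for every $s$, so the support of $\psi$ need not determine the plane.

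For comparison we recall the known answer (cf. \cite{Re,Kr}). Here $n=2k+1$, and the two forms can be diagonalized simultaneously over $\C$. The group $(\Z/2)^{2k}$ of sign changes of the diagonalizing coordinates acts simply transitively on the $4^k$ planes \cite{Re}. If $2j+1$ of the singular quadrics in the pencil are real, the real elements of this group form a subgroup of order $2^{k+j}$. The real planes, if there are any, form one orbit of this subgroup. Thus $\NN_\R$ is either $0$ or one of $2^k,2^{k+1},\dots,4^k$.

\subsection{Generalization}
A plane lies on a quadric when the restricted form has corank $k$, and is tangent to it when the corank is at least $1$. The proof of Theorem \ref{explicit} covers all the intermediate conditions. The case $s_1=\dots=s_c=1$ of the next statement is due to Sottile and Theobald \cite{ST}. Here we no longer assume \eqref{balance}.

\begin{theorem}
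Let $1\le s_i\le\min(k,m)$ and $\sum_{i=1}^cs_i(s_i+1)/2=km$. There is a non-empty open set of real tuples $(Q_1,\dots,Q_c)$ for which all the planes $\Lam\in G$ with
$$\operatorname{corank}Q_i|_\Lam\ge s_i,\qquad i=1,\dots,c,$$
are real.
\end{theorem}

\begin{proof}
For a general quadric, the locus of corank at least $s$ has class $2^s\sigma_{\delta_s}$ \cite{HT}. So a general tuple has $2^{\sum s_i}\int_G\prod_i\sigma_{\delta_{s_i}}$ complex solutions. In view of Theorem \ref{mtv} and the argument of Section \ref{total}, it suffices to split the locus of corank at least $s$ into $2^s$ real sheets along the osculating cell of $\delta_s$.

Put $p=k-s$. This cell is given by the orders of vanishing
$$0,\ 1,\ \dots,\ p-1,\quad p+1,\ p+3,\ \dots,\ p+2s-1 .$$
Take the form $\sum_{j=0}^{k+s-1}(-1)^j\e^{2j}y_j^2$. Work in the chart where the $y_j$, with $j$ in the above list, are independent on $\Lam$. Let $v_1,\dots,v_s$ be the last $s$ vectors of the basis dual to these $y_j$, and put $u_{ij}=y_{p+2i-2}(v_j)$. As in Subsection \ref{chart}, the cell is given by $u_{ij}=0$ for $i\le j$, and we denote the other coordinates by $z$.

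Rescale the basis so that it becomes dual to the forms $\e^jy_j$. In the new basis the remaining forms $\e^{p+2i-2}y_{p+2i-2}$, $1\le i\le s$, have a matrix $(b\,|\,g)$. Here $g_{ij}=\e^{2(i-j)-1}u_{ij}$, and each entry of the $s\times p$ block $b$ is one of the coordinates $z$ times a positive power of $\e$. Up to the sign $(-1)^p$, the Gram matrix is
$$\begin{pmatrix}A+b^Tb&b^Tg\\ g^Tb&g^Tg-1\end{pmatrix},$$
where $A$ is diagonal with entries $\pm1$. For small $\e$ the upper left block is invertible. Taking the Schur complement, we find that the corank is at least $s$ if and only if
$$g^TMg=1,\qquad\text{where}\quad M=1-b\,(A+b^Tb)^{-1}b^T .$$
The matrix $M$ is analytic in $(z,\e)$ and equals $1$ at $\e=0$. So, near each of the $2^s$ diagonal matrices with entries $\pm1$, this equation determines the $g_{ij}$ with $i\le j$ as real analytic functions of $z$, $\e$ and the $g_{ij}$ with $i>j$. The sheets are now obtained as in Proposition \ref{split}.
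\end{proof}

\begin{thebibliography}{MTV}

\bibitem[Br]{Br} T.~Brazelton, \emph{Lines on real quintic threefolds}, arXiv:2612.35222.

\bibitem[DM]{DM} O.~Debarre, L.~Manivel, \emph{Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}, Math. Ann. \textbf{312} (1998), 549--574.

\bibitem[FK1]{FK1} S.~Finashin, V.~Kharlamov, \emph{Abundance of real lines on real projective hypersurfaces}, Int. Math. Res. Not. (2013), no.~16, 3639--3646.

\bibitem[FK2]{FK2} S.~Finashin, V.~Kharlamov, \emph{Abundance of 3-planes on real projective hypersurfaces}, Arnold Math. J. \textbf{1} (2015), 171--199.

\bibitem[FK3]{FK3} S.~Finashin, V.~Kharlamov, \emph{Segre indices and Welschinger weights as options for invariant count of real lines}, Int. Math. Res. Not. (2021), no.~6, 4051--4078.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conf. Ser. in Math. \textbf{54}, Amer. Math. Soc., 1984.

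\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov, A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Ha]{Ha} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem[HT]{HT} J.~Harris, L.~Tu, \emph{On symmetric and skew-symmetric determinantal varieties}, Topology \textbf{23} (1984), 71--84.

\bibitem[Kr]{Kr} V.~A.~Krasnov, \emph{On intersections of two real quadrics}, Izv. Math. \textbf{82} (2018), 91--139.

\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem[OT]{OT} C.~Okonek, A.~Teleman, \emph{Intrinsic signs and lower bounds in real algebraic geometry}, J. Reine Angew. Math. \textbf{688} (2014), 219--241.

\bibitem[Re]{Re} M.~Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

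\bibitem[RTV]{RTV} F.~Ronga, A.~Tognoli, T.~Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 391--421.

\bibitem[So]{So} F.~Sottile, \emph{Enumerative real algebraic geometry}, in: Algorithmic and quantitative real algebraic geometry, DIMACS Ser. \textbf{60}, Amer. Math. Soc., 2003, 139--179.

\bibitem[ST]{ST} F.~Sottile, T.~Theobald, \emph{Real $k$-flats tangent to quadrics in $\R^n$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2835--2844.

\bibitem[Ya]{Ya} T.~Yahl, \emph{Computing Galois groups of Fano problems}, J. Symbolic Comput. \textbf{119} (2023), 81--89.

\end{thebibliography}

\end{document}
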